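# A short proof of Gill's strong law for a superprocess attracted to its center of mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gill proved that a supercritical super-Brownian motion attracted to its own center of mass, once normalized by its total mass, converges almost surely on survival to a Gaussian law centered at the limit of the center of mass. We give a short proof of this theorem and of its two companions, which concern the center of mass and the ordinary super Ornstein–Uhlenbeck process. The proof uses one $L^2$-bounded martingale for each Hermite polynomial and works directly in continuous time. It also shows that all moments converge exponentially fast.

## 1. The theorem

Fix $\beta>0$ and $\gamma\ge 0$, and write $\mu(f)=\int f\,d\mu$. Let $K$ be historical Brownian motion in $\mathbb R^d$ with growth rate $\beta$ and branching variance $1$. Thus $K_t$ is a finite measure on continuous paths $y$ stopped at time $t$. Its martingale problem is recalled in Section 4.

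We assume only that $K_0$ is finite and nonzero. We take it deterministic, since a random $K_0$ is handled by conditioning. Put
$$m_t=K_t(1),\qquad \eta=\inf\{t:m_t=0\},\qquad S=\{\eta=\infty\}.$$

Given a Borel map $a:\mathbb R^d\to\mathbb R^d$ of starting points, Gill [10] considers the equations
$$Z_t(y)=a(y_0)+y_t-y_0-\gamma\int_0^t Z_s(y)\,ds,\qquad X_t(f)=K_t(f(Z_t)),\tag{1}$$
$$Y_t(y)=a(y_0)+y_t-y_0+\gamma\int_0^t(\bar Y_s-Y_s(y))\,ds,\qquad X'_t(f)=K_t(f(Y_t)).\tag{2}$$
For $t<\eta$, the centers of mass $\bar Z_t$ and $\bar Y_t$ are the means of the probability measures $\tilde X_t=X_t/m_t$ and $\tilde X'_t=X'_t/m_t$.

The linear equation (1) has a unique solution for every path $y$, and $X$ is the ordinary super Ornstein–Uhlenbeck process. The process $X'$ is the interacting one.

A *solution* of (2) is a process $Y$ such that, almost surely, for every $t<\eta$ and $K_t$-a.e. $y$, the equation holds on $[0,t]$. For $\gamma>0$ this presupposes that $\bar Y$ is integrable on $[0,t]$. There is at most one solution, and there is one whenever $X_0$ has a center of mass. Section 5 gives the exact condition for existence.

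**Theorem.** *Let $\gamma>0$ and let $\pi=\mathcal N(0,(2\gamma)^{-1}I)$. Almost surely on $S$, the following hold as $t\to\infty$.*

**(a)** *$\tilde X_t\to\pi$ weakly and $\bar Z_t\to0$.*

**(b)** *If $Y$ solves (2), then*
$$\bar Y_t\to\bar Y_\infty:=\gamma\int_0^\infty\bar Z_s\,ds,$$
*the integral converges absolutely, and $\tilde X'_t\to\pi':=\mathcal N(\bar Y_\infty,(2\gamma)^{-1}I)$ weakly.*

**(c)** *For every polynomial $p$ and every $0<\varepsilon<\min(\gamma,\beta/2)$, we have $\tilde X_t(p)=\pi(p)+o(e^{-\varepsilon t})$. In the setting of (b), we also have $\tilde X'_t(p)=\pi'(p)+o(e^{-\varepsilon t})$.*

*If instead $\gamma=0$, then $\bar Y_t=\bar Z_t$ converges almost surely on $S$.*

Gill states convergence in the bounded Lipschitz metric, which metrizes weak convergence [4, Theorem 11.3.3]. So (a), (b) and the last sentence are Theorems 1.7, 1.8 and 1.10 of [10], the three results named there as the main ones. We do not discuss that paper's further results on extinction and repulsion.

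## 2. Earlier proofs and what is new

Engländer [6] introduced the interaction for branching particle systems; see also Engländer and Zhang [9]. For the ordinary superprocess, Engländer and Turaev [7] proved convergence in law, and Engländer and Winter [8] proved convergence in probability. The almost sure results known to me are the following.

* **Gill [10]** controls the center of mass by a modulus of continuity for all paths in the support of $K$ at all times, followed by moment bounds for the normalized process. The convergence of $\tilde X_t$ is a separate argument. It uses an $L^2$ estimate, a fourth-moment estimate for increments, the Garsia–Rodemich–Rumsey inequality, and an exponentially dense sequence of times.
* **General strong laws** contain the weak convergence in (a). Eckhoff, Kyprianou and Winkel [5] and Chen, Ren and Yang [3] use the skeleton decomposition. The most direct general proof I know is that of Chen, Ren, Song and Zhang [2], for compactly supported $X_0$. It uses heat-kernel and variance estimates, a stochastic Fubini theorem for martingale measures, Borel–Cantelli over unit time intervals, and approximation by resolvents. These theorems cover many more processes than ours. In the present model, however, their strong laws are for bounded test functions, and the center of mass needs a further argument.
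* **Ren, Song, Sun and Zhao [14]** prove almost sure limits for smooth test functions of polynomial growth, for stable-like branching and compactly supported $X_0$. They combine martingales with refined semigroup estimates and moment bounds over unit time intervals.

**What is new is the proof.** We weight $X_t$ by $e^{(\varepsilon-\beta)t}$ with a small $\varepsilon>0$. The first-moment formula shows that the martingale part of each Hermite moment is still bounded in $L^2$. A calculus lemma then gives exponential decay of every nonconstant Hermite moment of $\tilde X_t$. This one fact yields both the Gaussian limit and the integrability of $\bar Z$.

The proof needs no time discretization, increment or support estimate, mixing estimate for the semigroup, martingale measure, or skeleton. It assumes no result of [10] and no spatial law of large numbers. As by-products we obtain (c), which to my knowledge is new for the interacting process, and the existence criterion of Section 5.

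The individual ingredients are known.

* Harris [11] used Hermite martingales to obtain an almost sure Gaussian limit for a particle system.
* Hermite martingales also appear in the central limit theorems of Miłoś [12] and of Ren, Song and Zhang [15], where the exponent $\min(\gamma,\beta/2)$ arises.
* Compensated martingales like (4) below appear in [14, Lemma 3.1].
* Lemma 1 is a continuous form of Kronecker's lemma, and splitting the initial measure is a standard use of the branching property.
* The translation identity (6) is Gill's. We reprove it.

## 3. The proof

### Three standard facts

Let $L=\frac12\Delta-\gamma x\cdot\nabla$, and let $P_t$ be its semigroup. The law $P_t(x,\cdot)$ is Gaussian, with mean $e^{-\gamma t}x$ and covariance at most $tI$. For a Borel set $A\subset\mathbb R^d$, let
$$X^A_t(f)=K_t\big(\mathbf 1_A(a(y_0))\,f(Z_t)\big)$$
be the part of $X_t$ descended from $A$. It is a super Ornstein–Uhlenbeck process started from $X_0|_A$. We use three textbook properties of such processes, which Section 4 verifies for this construction.

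**(F1) First moments.** For Borel $f\ge0$, $\ \mathbb E X^A_t(f)=e^{\beta t}\int_A P_tf\,dX_0$.

**(F2) Martingale problem.** If $A$ is bounded and $p$ is a polynomial, then almost surely, for all $t$,
$$X^A_t(p)=X^A_0(p)+\int_0^tX^A_s(Lp+\beta p)\,ds+M_t(p).$$
All terms are finite, and $M(p)$ is a continuous $L^2$-martingale with $\langle M(p)\rangle_t=\int_0^tX^A_s(p^2)\,ds$.

**(F3) Total mass.** For every $A$, the process $X^A_t(1)$ is absorbed at $0$, and
$$\mathbb P\big(X^A_t(1)=0\big)=\exp\Big(-\frac{2\beta X_0(A)}{1-e^{-\beta t}}\Big),\qquad t>0.$$
Moreover $e^{-\beta t}m_t$ converges almost surely to a finite limit $W$, and $W>0$ almost surely on $S$.

Let $B_R$ be the ball of radius $R$ about the origin. Since $X_0(B_R^c)\to0$ as $R\to\infty$, (F3) applied to $A=B_R^c$ gives, for each $\delta>0$:
$$\text{almost surely, there is }R\in\mathbb N\text{ such that }X_t=X_t^{B_R}\text{ for all }t\ge\delta.\tag{3}$$
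In particular, almost surely $X_t$ has finite moments of all orders for all $t>0$.

### Decay of eigenfunctions

**Lemma 1.** *Let $u:[0,\infty)\to\mathbb R$ be continuous and let $\kappa>0$. If $g_t=u_t+\kappa\int_0^tu_s\,ds$ has a finite limit $\ell$, then $u_t\to0$.*

*Proof.* The function $v_t=\int_0^tu_s\,ds$ solves $v'+\kappa v=g$ with $v_0=0$. Hence $\kappa v_t=\int_0^t\kappa e^{-\kappa s}g_{t-s}\,ds\to\ell$ by dominated convergence. So $u_t=g_t-\kappa v_t\to0$. ∎

**Lemma 2.** *Let $h$ be a polynomial with $Lh=-\lambda h$, and let $0\le\varepsilon<\beta/2$. Almost surely, $e^{(\varepsilon-\beta)t}X_t(h)$ tends to $0$ if $\varepsilon<\lambda$, and has a finite limit if $\varepsilon=\lambda$.*

*Proof.* By (3), it suffices to treat $u_t=e^{(\varepsilon-\beta)t}X^A_t(h)$ with $A$ bounded. By (F2) and the product rule,
$$u_t+(\lambda-\varepsilon)\int_0^tu_s\,ds=u_0+N_t,\qquad N_t=\int_0^te^{(\varepsilon-\beta)s}\,dM_s(h).\tag{4}$$
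By (F1),
$$\mathbb E\langle N\rangle_\infty=\int_0^\infty e^{(2\varepsilon-\beta)s}\int_AP_s(h^2)\,dX_0\;ds<\infty,$$
because the inner integral is bounded by a polynomial in $s$. So $N$ is bounded in $L^2$ and converges almost surely. If $\varepsilon=\lambda$, this is the claim. If $\varepsilon<\lambda$, apply Lemma 1 to (4). ∎

### Proof of the theorem

**The case $\gamma=0$.** Here $Y=Z$ and $Lx_i=0$. By Lemma 2 with $\lambda=\varepsilon=0$, each $e^{-\beta t}X_t(x_i)$ converges. Dividing by $e^{-\beta t}m_t\to W>0$ shows that $\bar Z_t$ converges almost surely on $S$.

**The ordinary process.** Let $\gamma>0$ and $0<\varepsilon<\min(\gamma,\beta/2)$. Let $H_k(z)=(-1)^ke^{z^2}\frac{d^k}{dz^k}e^{-z^2}$ be the Hermite polynomials. The products
$$h_n(x)=\prod_{i=1}^dH_{n_i}(\sqrt\gamma\,x_i),\qquad n\in\mathbb Z_+^d,$$
form a basis of the polynomials on $\mathbb R^d$. They satisfy
$$h_0=1,\qquad Lh_n=-\gamma(n_1+\dots+n_d)\,h_n,\qquad \pi(h_n)=0\quad(n\ne0).$$
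Hence, for any polynomial $p$, the difference $p-\pi(p)$ is a finite linear combination of the $h_n$ with $n\neq0$. Each of these has $\lambda\ge\gamma>\varepsilon$. By Lemma 2 and (F3), almost surely on $S$,
$$e^{\varepsilon t}\big(\tilde X_t(p)-\pi(p)\big)=\frac{e^{(\varepsilon-\beta)t}X_t(p-\pi(p))}{e^{-\beta t}m_t}\longrightarrow0.\tag{5}$$
One null set serves for all $p$ and $\varepsilon$, since there are countably many $h_n$ and it is enough to consider rational $\varepsilon$.

We now use the method of moments: if all moments of a sequence of probability measures on $\mathbb R^d$ converge to those of a Gaussian law, then the sequence converges weakly to that law [1, Theorems 30.2 and 29.4]. Applied pathwise along any sequence of times tending to infinity, it gives $\tilde X_t\to\pi$. Taking $p=x_i$ in (5) gives $\bar Z_t=o(e^{-\varepsilon t})$. This proves (a) and the first half of (c).

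**The interacting process.** Let $Y$ solve (2). Subtracting (1) from (2) shows that $Y(y)-Z(y)$ solves the linear equation
$$c_t=\gamma\int_0^t(\bar Y_s-c_s)\,ds.$$
This equation does not involve $y$, and it has a unique solution $c$, which is continuous. Hence $Y_t=Z_t+c_t$ holds $K_t$-a.e., and averaging gives $\bar Y_t-c_t=\bar Z_t$. So $\bar Z$ is locally integrable on $[0,\eta)$, and
$$Y_t=Z_t+c_t,\qquad \bar Y_t=\bar Z_t+c_t,\qquad c_t=\gamma\int_0^t\bar Z_s\,ds.\tag{6}$$

On $S$ we have $\bar Z_t=o(e^{-\varepsilon t})$. Therefore the integral defining $\bar Y_\infty$ converges absolutely, $c_t=\bar Y_\infty+o(e^{-\varepsilon t})$, and $\bar Y_t\to\bar Y_\infty$.

Finally, $\tilde X'_t$ is the translate of $\tilde X_t$ by $c_t$. For a polynomial $p$, Taylor's formula (a finite sum over multi-indices $k$) and (5) give
$$\tilde X'_t(p)=\sum_k\frac{c_t^{\,k}}{k!}\,\tilde X_t(\partial^kp)=\sum_k\frac{\bar Y_\infty^{\,k}}{k!}\,\pi(\partial^kp)+o(e^{-\varepsilon t})=\pi'(p)+o(e^{-\varepsilon t}).$$
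This completes (c), and the method of moments completes (b). ∎

## 4. Verification of the standard facts

This section is routine. It is included so that nothing depends on the lemmas of [10]. We start from the mean measure and the defining martingale problem of $K$; see [13, Sections II.5 and II.8]. Here $B$ denotes Brownian motion in $\mathbb R^d$.

**(K1)** For Borel $\Phi\ge0$ on path space, $\ \mathbb EK_t(\Phi)=e^{\beta t}\int\mathbb E_x\Phi(B_{\cdot\wedge t})\,K_0(dx)$.

**(K2)** Let $\phi_t(y)$ and $\psi_t(y)$ be bounded, jointly continuous, and dependent only on the path up to time $t$. Suppose that $\phi_t(B)-\int_r^t\psi_s(B)\,ds$, $t\ge r$, is a martingale whenever $B$ follows a prescribed path until time $r$ and is Brownian afterwards. Then
$$K_t(\phi_t)-K_0(\phi_0)-\int_0^tK_s(\psi_s+\beta\phi_s)\,ds\tag{7}$$
is a continuous $L^2$-martingale with bracket $\int_0^tK_s(\phi_s^2)\,ds$.

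**Proof of (F1).** If $B$ starts at $x$, then $Z(B)$ is the diffusion with generator $L$ started at $a(x)$. Apply (K1).

**Proof of (F2).** First let $f\in C_c^2(\mathbb R^d)$ or $f=1$. For a Borel function $g:\mathbb R^d\to[0,1]$, put
$$\phi_t=g(y_0)f(Z_t),\qquad \psi_t=g(y_0)Lf(Z_t).$$
If $a$ and $g$ are continuous, Itô's formula shows that (K2) applies. The case $\phi=1$ shows that $e^{-\beta t}m_t$ is an $L^2$-martingale, so $\sup_{s\le t}m_s\in L^2$.

The conclusion of (K2) is preserved under bounded pointwise limits of $(\phi,\psi)$. Indeed, the expressions (7) and their brackets then converge for every $t$, dominated by a multiple of $\sup_{s\le t}m_s$. By Doob's inequality the martingales converge in $L^2$, uniformly on compact time intervals.

The Borel maps form the smallest class that contains the continuous maps and is closed under pointwise limits. So the conclusion holds for all Borel $a$ and $g$. Taking $g=\mathbf 1_A\circ a$ gives the identity and bracket in (F2), with $f$ in place of $p$, for every Borel set $A$.

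Now let $A$ be bounded and let $p$ be a polynomial. Put $f_n(x)=p(x)\chi(x/n)$, where $\chi$ is smooth, compactly supported, radially nonincreasing, and equal to $1$ near $0$. Then $f_n\to p$ and $Lf_n\to Lp$ pointwise. A single polynomial $q$ bounds all of $|f_n|$, $f_n^2$ and $|Lf_n|$, and (F1) gives $\mathbb E\int_0^tX^A_s(q)\,ds<\infty$.

By dominated convergence, almost surely the time integrals converge for all $t$. By Doob's inequality applied to $M(f_n-f_k)$, a subsequence of $M(f_n)$ converges almost surely, locally uniformly, to a continuous $L^2$-martingale with the required bracket.

If $p\ge0$, then $X^A_t(f_n)\uparrow X^A_t(p)$ for all $t$, which proves (F2) for such $p$. In particular, almost surely all moments of $X_t^A$ are finite at all times. Dominated convergence then gives $X^A_t(f_n)\to X^A_t(p)$ for general $p$.

**Proof of (F3).** By the case $f=1$ above, $w_t=e^{-\beta t}X^A_t(1)$ is a nonnegative continuous martingale with $d\langle w\rangle_t=e^{-\beta t}w_t\,dt$. It is therefore absorbed at $0$ and has a finite limit $w_\infty$. Fix $t,\theta>0$ and put
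$$v_s=\Big(\frac1\theta+\frac{e^{-\beta s}-e^{-\beta t}}{2\beta}\Big)^{-1},\qquad 0\le s\le t.$$
Since $v_s'=\frac12e^{-\beta s}v_s^2$, Itô's formula shows that $e^{-v_sw_s}$ is a bounded martingale. Thus
$$\mathbb Ee^{-\theta w_t}=\exp\Big(-\frac{w_0}{\theta^{-1}+(1-e^{-\beta t})/(2\beta)}\Big).$$
Letting $\theta\to\infty$ gives the formula in (F3). Letting $t\to\infty$ afterwards gives $\mathbb P(w\text{ hits }0)=e^{-2\beta w_0}$. Taking the limits in the opposite order gives $\mathbb P(w_\infty=0)=e^{-2\beta w_0}$. The first event is contained in the second, so they agree almost surely. For $A=\mathbb R^d$, this says that $W>0$ almost surely on $S$. ∎

## 5. When the interacting process exists

This section is not needed for the proof. It shows that the hypothesis "$Y$ solves (2)" in (b) loses nothing. Let $\gamma>0$.

**Proposition.** *Equation (2) has a solution if and only if $\bar Z$ is almost surely locally integrable on $[0,\eta)$. The solution is then unique and is given by (6). The condition holds if $\int|x|\,X_0(dx)<\infty$, but it can fail for a general finite $X_0$.*

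*Proof.* Necessity and uniqueness were shown in the derivation of (6). Conversely, if $\bar Z$ is locally integrable, put $Y_t=Z_t+\gamma\int_0^t\bar Z_s\,ds$. Then $\bar Y-Y=\bar Z-Z$, so (2) follows from (1).

If $X_0$ has a first moment, (F1) gives $\mathbb E\int_0^tX_s(|x|)\,ds<\infty$ for all $t$. Since $\inf_{s\le t}m_s>0$ for $t<\eta$, the condition holds.

For an example where it fails, take $d=1$ and $K_0=\sum_{n\ge1}2^{-n}\delta_n$. The variables
$$I_n=\int_0^{1/n}K_s(\{y:y_0=n\})\,ds$$
do not depend on $a$. They are almost surely positive, because the integrand is continuous and starts at $2^{-n}$. Choose $a\ge0$ with $a(n)$ so large that $\mathbb P(a(n)I_n<1)\le2^{-n}$. By Borel–Cantelli, almost surely, for every $\delta>0$,
$$\int_0^\delta K_s(a(y_0))\,ds\ \ge\sum_{n\ge1/\delta}a(n)I_n=\infty.$$
On the other hand, $U_s=Z_s-e^{-\gamma s}a(y_0)$ solves (1) with $a=0$, so $\int_0^\delta K_s(|U_s|)\,ds<\infty$ almost surely by (F1). Since $m_s\to1$ as $s\downarrow0$, the center of mass $\bar Z$ is not integrable near $0$. ∎

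Thus the existence statement [10, Theorem 1.4], which is made under finite mass alone, needs this proviso. Part (a) of our theorem holds for every finite initial measure, and part (b) holds whenever the interacting process is defined.
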